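# Hölder stability and non-uniqueness for a time dependent potential in the causal domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the determination of a potential $q(t,x)$ in the wave equation, in dimension $n\ge2$, from the Dirichlet-to-Neumann map on a finite time interval. This map depends only on the values of $q$ in the causal domain $\mathcal D=\{\operatorname{dist}(x,\partial\Omega)<t<T-\operatorname{dist}(x,\partial\Omega)\}$. For $T>2\operatorname{Diam}\Omega$ we prove Hölder stability in all of $\mathcal D$, without assuming that $q$ is known anywhere. Uniqueness in $\mathcal D$ holds as soon as $T$ is at least twice the circumradius of $\Omega$. It does not hold for all $T$: below twice the inradius, we construct two smooth real potentials which differ in $\mathcal D$ and have the same map. For a ball, uniqueness in $\mathcal D$ therefore holds exactly when $T$ is at least the diameter.

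**Keywords:** Inverse problems, Dirichlet-to-Neumann map, Wave equation, Time dependent potential, Hölder stability, Non-uniqueness.

## 1 Introduction

### 1.1 Statement of the problem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$. Write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$ and $\Box=\partial_t^2-\Delta$. For a real potential $q$, consider
$$(\Box+q)u=0\ \text{ in }Q,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),\qquad u|_\Sigma=f.\tag{1.1}$$
The Dirichlet-to-Neumann map is $\Lambda_qf=\partial_\nu u|_\Sigma$, where $u_0=u_1=0$. Its norm is taken from $\{f\in H^1(\Sigma):f(0,\cdot)=0\}$ to $L^2(\Sigma)$.

This map describes the response of an evolving medium, initially at rest, to signals sent from its boundary. A signal needs time $d(x)=\operatorname{dist}(x,\Gamma)$ to reach $x$, and as much to return. Hence $\Lambda_q$ depends only on the restriction of $q$ to
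$$\mathcal D=\{(t,x)\in Q:\ d(x)<t<T-d(x)\}.$$
The best conceivable result is thus the recovery of $q$ in $\mathcal D$ for every $T$; see [7, Section 1.2].

For time independent potentials, uniqueness goes back to Belishev [4] and Rakesh and Symes [16]. Eskin [6] treated coefficients that are analytic in time. General time dependent potentials were studied by Stefanov [18], Ramm and Rakesh [17] and Isakov [9].

Ben Aïcha [5] proved logarithmic stability from $\Lambda_q$ when $T>2\operatorname{Diam}\Omega$, in a subset $Q_*\subset\mathcal D$ outside which the potential is assumed known. That paper also gives logarithmic estimates in larger sets from final and initial data. Kian [10] obtained stability from partial data. On manifolds, Feizmohammadi, Ilmavirta, Kian and Oksanen [7] proved uniqueness when the difference of the potentials is supported in a smaller subset of $\mathcal D$. Alexakis, Feizmohammadi and Oksanen [1] need no support condition, but recover $q$ only far from $t=0$ and $t=T$.

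Better rates are known for other data. Krishnan, Rakesh and Senapati [11, 12] proved Lipschitz stability from measurements at the final time. Filippas and Oksanen [8] proved it for compactly supported potentials on Lorentzian manifolds, from Cauchy data on the whole boundary of a space-time domain. On the negative side, Alinhac and Baouendi [3] showed that unique continuation can fail for smooth time dependent potentials, and the counterexamples in [14, 15] concern the recovery of a metric. We know of no earlier stability estimate in all of $\mathcal D$, and of no counterexample to uniqueness in $\mathcal D$.

We use the following known facts. Parts (i)–(iii) follow from [13]. Part (iv) is the dual form of the boundary observability inequality for bounded potentials [21].

**Lemma 1.1.** *Add a source $F$ to the equation in (1.1). The following hold, with bounds depending only on $\Omega$, $T$ and $\|q\|_{C^1}$.*

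(i) *If $(f,u_0,u_1,F)\in H^1(\Sigma)\times H^1(\Omega)\times L^2(\Omega)\times L^2(Q)$ and $f(0,\cdot)=u_0|_\Gamma$, then $(u,\partial_tu)\in C([0,T];H^1\times L^2)$ and $\partial_\nu u\in L^2(\Sigma)$.*

(ii) *If $F=0$ and $(f,u_0,u_1)\in L^2\times L^2\times H^{-1}$, then $(u,\partial_tu)\in C([0,T];L^2\times H^{-1})$.*

(iii) *If $f,u_0,u_1$ vanish, $F\in H^1(Q)$ and $F(0,\cdot)=0$, then $\partial_\nu u\in H^1(\Sigma)$.*

(iv) *If $F=0$ and $T>2\operatorname{Diam}\Omega$, every state in $L^2\times H^{-1}$ is reached at time $T$ from rest by a control $f\in L^2(\Sigma)$ depending linearly and boundedly on it.*

### 1.2 Main results

Let $\mathcal A(M)$ be the set of real potentials with $\|q\|_{C^{2n+4}(\overline Q)}\le M$. Let $R_\Omega$ be the radius of the smallest ball containing $\Omega$, and let $r_\Omega=\max_\Omega d$.

**Theorem 1.** *Let $T>2\operatorname{Diam}\Omega$. There are $C>0$ and $\mu\in(0,1)$, depending only on $\Omega,T,M$, such that for all $q_1,q_2\in\mathcal A(M)$*
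$$\|q_1-q_2\|_{L^\infty(\mathcal D)}\le C\|\Lambda_{q_1}-\Lambda_{q_2}\|^\mu .$$

Compared with [5, Theorem 1], the rate is Hölder, the region is the largest possible, and the potentials need not agree anywhere. We do require more derivatives, and we have not optimized $\mu$.

As in [5], let $\mathscr R_qf=(\partial_\nu u,u(T),\partial_tu(T))$ for zero initial data. Let $\mathcal I_q$ send arbitrary compatible data $(f,u_0,u_1)$ to the same triple. Their norms are taken in the spaces of Lemma 1.1(i).

**Theorem 2.** *For every $T>0$ there are $C$ and $\mu$ as above such that, for $q_1,q_2\in\mathcal A(M)$,*
$$\|q_1-q_2\|_{L^\infty(Q\cap\{t>d(x)\})}\le C\|\mathscr R_{q_1}-\mathscr R_{q_2}\|^\mu,\qquad \|q_1-q_2\|_{L^\infty(Q)}\le C\|\mathcal I_{q_1}-\mathcal I_{q_2}\|^\mu .$$

Theorem 2 adapts the method of [11, 12]. The next two results decide whether $\Lambda_q$ alone suffices for every $T$.

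**Theorem 3.** *If $T\ge2R_\Omega$, $q_1,q_2\in\mathcal A(M)$ and $\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$ in $\mathcal D$.*

**Theorem 4.** *If $T<2r_\Omega$, there are real $q_1,q_2\in C_0^\infty(Q)$ with $\Lambda_{q_1}=\Lambda_{q_2}$ and $q_1\ne q_2$ on a nonempty open subset of $\mathcal D$. They can be chosen arbitrarily small in any given $C^m$ norm.*

**Corollary 1.2.** *If $\Omega$ is a ball, $\Lambda_q$ determines every smooth $q$ in $\mathcal D$ if and only if $T\ge\operatorname{Diam}\Omega$.*

We leave open uniqueness for $2r_\Omega\le T<2R_\Omega$, and Hölder stability for $2R_\Omega\le T\le2\operatorname{Diam}\Omega$.

Section 2 constructs the special solutions used for stability. Sections 3 to 6 prove Theorems 1 to 4 in turn. Section 6 is independent of the others, apart from the identity (2.1).

## 2 Geometric optics solutions

Put $q=q_1-q_2$ and $P_i=\Box+q_i$, and extend $q_1,q_2$ to compactly supported $C^{2n+4}$ functions with controlled norms. Let $u_i^f$ and $\tilde u_i^f$ solve $P_iu=0$ with Dirichlet data $f$ and zero Cauchy data at $t=0$ and at $t=T$, respectively. Write $\Lambda_i=\Lambda_{q_i}$ and $\tilde\Lambda_if=\partial_\nu\tilde u_i^f$. Green's formula gives
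$$\int_\Sigma g\,(\Lambda_1-\Lambda_2)f=\int_Qq\,u_1^f\,\tilde u_2^g=\int_\Sigma f\,(\tilde\Lambda_1-\tilde\Lambda_2)g.\tag{2.1}$$

Fix $\varrho>0$ smaller than the radius in the uniform exterior ball condition. For $y$ with $\operatorname{dist}(y,\Omega)=\varrho$, set
$$r=|x-y|,\qquad\psi=r-\varrho,\qquad A=r^{(1-n)/2},\qquad K_s=\{t\ge\psi+s\},\qquad S_s=\partial K_s .$$
Then $\psi\ge0$ in $\Omega$, and each $x\in\Omega$ satisfies $\psi(x)=d(x)$ for some such $y$. All constants below are uniform in $y$ and in $s\in[-\operatorname{Diam}\Omega,T]$. With $\mathcal T=2(\partial_t+\partial_r)+(n-1)/r$ we have
$$P_i\big(a\,h(t-\psi-s)\big)=(\mathcal Ta)\,h'+(P_ia)\,h.\tag{2.2}$$
Let $\omega_\eta(t)=\eta^{-1}\omega(t/\eta)$ be a nonnegative mollifier supported in $(0,\eta)$.

**Lemma 2.1.** *For $0<\eta<1$ there is a solution of $P_1u=0$ near $\overline Q$, supported in $K_s$, of the form*
$$u_s^\eta=A\,\omega_\eta(t-\psi-s)+R_s^\eta,\qquad\|R_s^\eta\|_{L^\infty(Q)}\le C,\qquad\|u_s^\eta\|_{C^1(\overline Q)}\le C\eta^{-2}.$$

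**Proof.** Let $m=\lfloor n/2\rfloor+2$, $h_0=\delta$ and $h_k(t)=t_+^{k-1}/(k-1)!$. Put $a_0=A$, and solve $\mathcal Ta_k=-P_1a_{k-1}$ with $a_k=0$ on $r=\varrho$. By (2.2),
$$P_1\sum_{k\le m}a_kh_k(t-\psi-s)=(P_1a_m)\,h_m(t-\psi-s).$$
Since $3m-1\le2n+4$, the right side is bounded in $L^\infty_tH^{m-1}_{\rm loc}$ away from $x=y$. Cut it off in $x$ outside a neighbourhood of $\overline\Omega$, and subtract the corresponding retarded solution in $\mathbb R^{1+n}$. This correction is supported in $K_s$. It is bounded in $C^1$, because $m>n/2+1$.

We obtain an exact solution $u_s$, equal to $A\delta(t-\psi-s)$ plus a bounded function. Take $u_s^\eta=\int\omega_\eta(s'-s)u_{s'}\,ds'$. ∎

**Lemma 2.2.** *Let $\phi$ be smooth and supported in a fixed bounded subset of $\{r\ge\varrho/2\}$. There is $v_s$, with energy norm at most $C\|\phi\|_{C^2}$ for $t\le T$, such that $P_2v_s=0$ inside $K_s$, $v_s=\phi$ on $S_s$, and for large $\tau$*
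$$\int_{K_s\cap\{t<T\}}e^{-2\tau t}|v_s|^2\le\frac C\tau\int_{S_s}e^{-2\tau t}|\phi|^2dx .$$

**Proof.** Let $v_s$ be $\phi$ minus the retarded solution of $P_2v=1_{K_s}P_2\phi$. This solution is supported in $K_s$, so only the last inequality needs proof. By (2.2), $P_2(1_{K_s}v_s)=(\mathcal T\phi)\,\delta(t-\psi-s)$.

Let $g$ be a test function in the interior of $K_s\cap\{t<T\}$, and let $P_2W=g$ with $W=0$ for $t\ge T$. Since $\mathcal T$ is antisymmetric on $S_s$,
$$\int g\,v_s=-\int_{S_s}\phi\,\mathcal TW\,dx .$$
Multiply $(\Box+1)W=g+(1-q_2)W$ by $e^{2\tau t}\partial_tW$ and integrate over $K_s$. The flux through $S_s$ and the term containing $\tau$ have the same sign. Hence, for large $\tau$,
$$\int_{S_s}e^{2\tau t}\big(|(\partial_t+\partial_r)W|^2+|W|^2\big)dx\le\frac C\tau\int e^{2\tau t}|g|^2 .$$
The claim follows by duality. ∎

**Lemma 2.3.** *Let $\|F\|_{C^1(\overline Q)}\le C$, and let $s_0=0$ or $s_0=-\operatorname{Diam}\Omega$. Suppose that for all $y,\eta,\phi$ and $s\in[s_0,T]$,*
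$$\Big|\int_QF\,u_s^\eta v_s\Big|\le\varepsilon\,\eta^{-2}\|\phi\|_{C^2}.\tag{2.3}$$
*Then $|F|\le C\varepsilon^\mu$ in $Q\cap\{t>d(x)\}$ if $s_0=0$, and in $Q$ otherwise.*

**Proof.** We may assume that $\varepsilon$ is small. Put $F_0=F1_{Q\cap K_{s_0}}$, and let $F_\lambda$ be its mollification at scale $\lambda$, so that $\|F_\lambda-F_0\|_{L^2}\le C\lambda^{1/2}$. Choose $\phi=e^{2\tau t}F_\lambda/A$. Then $\|\phi\|_{C^2}\le C_\tau\lambda^{-2}$. We integrate $\int_QFu_s^\eta v_s$ over $s\in[s_0,T]$.

In the term containing $A\omega_\eta$, replace $v_s(t,x)$ first by $v_s(\psi+s,x)=\phi(\psi+s,x)$ and then by $\phi(t,x)$. By the bound on $\partial_tv_s$, this costs $C_\tau\eta^{1/2}\lambda^{-2}$. That term therefore equals
$$\|e^{\tau t}F_0\|^2_{L^2}+O_\tau(\lambda^{1/2}+\eta^{1/2}\lambda^{-2}).$$
By Lemma 2.2, the term containing $R_s^\eta$ is at most $C\tau^{-1/2}\|e^{\tau t}F_0\|_{L^2}^2+C_\tau\lambda^{1/2}$. Fix $\tau$ large, and take $\eta=\lambda^5$ and $\lambda^{25/2}=\varepsilon$. We obtain $\|F_0\|_{L^2}^2\le C\lambda^{1/2}$.

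Each point $(t,x)$ of the asserted region is the vertex of a cone of fixed size inside $Q\cap K_{s_0}$, if we choose $y$ with $\psi(x)=d(x)$. The $C^1$ bound then converts the $L^2$ estimate into a pointwise one. ∎

## 3 Proof of Theorem 1

Let $\varepsilon\ge\|\Lambda_1-\Lambda_2\|$ be positive; we may assume it is small. By (2.1), $\tilde\Lambda_1-\tilde\Lambda_2$ has norm at most $\varepsilon$ from $L^2(\Sigma)$ to $H^{-1}(\Sigma)$. By Lemma 1.1(iii) it is bounded from $H^1$ to $H^1$. Interpolation, followed by (2.1) again, gives
$$\|\tilde\Lambda_1-\tilde\Lambda_2\|_{H^1\to L^2}+\|\Lambda_1-\Lambda_2\|_{L^2\to H^{-1}}\le C\varepsilon^{1/2}.\tag{3.1}$$

We first compare $u_1^f$ and $u_2^f$ near $t=T/2$. The argument is a quantitative version of the focusing method of [1], and the weight is of the type used in [2].

### 3.1 Continuation outside a light cone

Let $\Phi=|x-x_0|^2-(t-t_0)^2$, and let $z_\eta$ denote a mollification of $z$ at scale $\eta$.

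**Lemma 3.1.** *Let $z\in L^2(\mathbb R^{1+n})$ be supported in a fixed bounded set. Suppose $P_2z=F_1+F_2$, with $F_1$ supported in $\{\Phi\le\rho\}$. For each large integer $a$ and $0<\eta\le\rho\le1$,*
$$\|\Phi_+^az_\eta\|_{L^2}\le C_a\big(\eta\|z\|_{L^2}+\eta^{-2}\rho^a\|F_1\|_{H^{-2}}+\eta^{-2}\|F_2\|_{H^{-2}}\big).$$

**Proof.** Put $W=\Phi_+^az_\eta$ and $Y=(t-t_0)\partial_t+(x-x_0)\cdot\nabla+\frac{n-1}2$. In $\{\Phi>0\}$,
$$\Phi^{a+1}\Box z_\eta=(\Phi\Box-4a^2)W+4aYW .$$
In $L^2(\{\Phi>0\},\Phi^{-1}dt\,dx)$, the operator $\Phi\Box$ is symmetric, $Y$ is antisymmetric, and they commute. So the left side has norm at least $4a\|YW\|$. In the same space, $\operatorname{Re}(YW,\Phi W)=-\int|W|^2dt\,dx$. As $\Phi$ is bounded on the support of $W$, we get
$$a\|\Phi_+^az_\eta\|_{L^2}\le C\|\Phi_+^a\Box z_\eta\|_{L^2}.$$
For large $a$ we may replace $\Box$ by $P_2$. Finally, $P_2z_\eta=(F_1)_\eta+(F_2)_\eta+O(\eta\|z\|_{L^2})$ in $L^2$, and $\Phi\le C\rho$ on the support of $(F_1)_\eta$. ∎

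**Lemma 3.2.** *There is $\kappa>0$ such that, for $t_0$ in a fixed neighbourhood of $T/2$,*
$$\|(u_1^f-u_2^f)(t_0)\|_{L^2(\Omega)}\le C\varepsilon^\kappa\|f\|_{H^1(\Sigma)}.$$

**Proof.** Take $\|f\|_{H^1}=1$ and put $w=u_1^f-u_2^f$. For $\phi\in L^2(\Omega)$, let $v$ solve $P_1v=0$ with $v|_\Sigma=0$ and $(v,\partial_tv)(t_0)=(0,\phi)$. By Lemma 1.1(ii) and (iv), $v=u_1^g-\tilde u_1^g$, where $g$ is linear in $\phi$ and $\|g\|_{L^2}\le C\|\phi\|_{H^{-1}}$. Define
$$z=z[\phi]=(u_2^g-u_1^g)-(\tilde u_2^g-\tilde u_1^g).$$
Then $P_2(v+z)=0$, $P_2z=qv$ and $z|_\Sigma=0$. By Lemma 1.1 and (3.1),
$$\sup_t\|(z,\partial_tz)\|_{H^1\times L^2}\le C\|\phi\|_{H^{-1}},\qquad\|\partial_\nu z\|_{H^{-1}(\Sigma)}\le C\varepsilon^{1/2}\|\phi\|_{L^2}.\tag{3.2}$$

Let $[u,v](t)=\int_\Omega(u\,\partial_tv-v\,\partial_tu)\,dx$. Green's formula for the pairs $(u_1^f,v)$ and $(u_2^f,v+z)$ yields
$$[w,v](t)=[u_2^f,z](t)-\int_0^t\!\!\int_\Gamma f\,\partial_\nu z .$$
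Take $\|\phi\|_{L^2}=1$. The left side has bounded derivative $\int_\Omega qu_2^fv$. Averaging against $\omega_\ell(t-t_0)$ gives
$$\int_\Omega w(t_0)\phi=\int\omega_\ell(t-t_0)\,[u_2^f,z]\,dt+O(\ell+\ell^{-1}\varepsilon^{1/2}).\tag{3.3}$$
Fix $a\ge9n+3$ as in Lemma 3.1, and define $\ell$ by $\ell^{9a}=\varepsilon^{1/2}$.

Suppose first that $\phi'$ has norm at most one and is supported within $C\ell^9$ of $x_0\in\Omega$. The corresponding $v$ is supported in $\{\Phi\le C\ell^9\}$. Multiply $z[\phi']$ by a function of $t$ that equals one for $|t-t_0|\le\operatorname{Diam}\Omega$ and vanishes near $0$ and $T$, and extend it by zero. Apply Lemma 3.1 with $\rho=C\ell^9$, $\eta=\ell^{3a}$, and $F_2$ the Neumann term on $\Sigma$. With (3.2), this gives
$$\|\Phi_+^az[\phi']\|_{L^2(Q)}\le C\ell^{3a}.$$
So $z[\phi']$ is $O(\ell^a)$ in $L^2(\{|t-t_0|<\ell,\ |x-x_0|>2\ell\})$.

Now split $\phi=\sum\phi_i$ along a grid of cubes of side $\ell$. Let $B_i$ be the concentric balls of radius $C\ell$. Subdivide the cubes further, into $O(\ell^{-9n})$ cubes in total, of side about $\ell^9$. After an integration by parts in $t$, the parts of the $z[\phi_i]$ outside $B_i$ contribute $O(\ell^{a-9n-2})$ to (3.3).

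The Sobolev embedding gives $\|\phi_i\|_{H^{-1}}\le C\ell^{1/2}\|\phi_i\|_{L^2}$, and the $B_i$ have bounded overlap. By (3.2) and the Cauchy–Schwarz inequality, the parts inside the $B_i$ contribute $O(\ell^{1/2})$. Thus $\|w(t_0)\|_{L^2}\le C\ell^{1/2}$. ∎

### 3.2 Stability estimate

For $s\ge0$, the solution $u_s^\eta$ equals $u_1^f$, where $f$ is its trace and $\|f\|_{H^1}\le C\eta^{-2}$. The function $w=u_1^f-u_2^f$ satisfies $P_2w=-qu_s^\eta$ and is supported in $K_s$.

Let $\vartheta(t)$ equal one for $t\le T/2$ and fall to zero within the interval of Lemma 3.2. Green's formula gives
$$\int_Q\vartheta q\,u_s^\eta v_s=\int_\Sigma\vartheta v_s\,(\Lambda_1-\Lambda_2)f-\int_Qw\,(\vartheta''v_s+2\vartheta'\partial_tv_s).$$
So (2.3) holds for $F=\vartheta q$, with $C\varepsilon^\kappa$ in place of $\varepsilon$. Lemma 2.3 proves the estimate in $\mathcal D\cap\{t\le T/2\}$. The other half follows by reversing time and using (3.1). ∎

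## 4 Proof of Theorem 2

Let $w$ be the difference between $u_s^\eta$ and the solution of $P_2u=0$ with the same initial and Dirichlet data. Again $w$ is supported in $K_s$, and
$$\int_Qq\,u_s^\eta v_s=\int_\Sigma v_s\,\partial_\nu w+\int_\Omega(w\,\partial_tv_s-v_s\,\partial_tw)\big|_{t=T}.$$
For $s\ge0$ the initial data vanish, and (2.3) holds with $F=q$ and $\varepsilon=C\|\mathscr R_{q_1}-\mathscr R_{q_2}\|$. For every $s$ it holds with $\varepsilon=C\|\mathcal I_{q_1}-\mathcal I_{q_2}\|$. Lemma 2.3 gives both assertions. ∎

## 5 Proof of Theorem 3

Translate so that $Q=(-T/2,T/2)\times\Omega$ and $\Omega\subset B(0,R)$, with $R=R_\Omega$. Extend $q$ by zero. The solutions of [5, Lemma 2.2] have the form $\varphi(x-t\omega)e^{\pm i\lambda(t-x\cdot\omega)}+O_{L^2}(\lambda^{-1})$. Inserting them in (2.1) shows that $q$ has zero integral along almost every light ray that meets both planes $t=\pm T/2$ outside $\overline{B(0,R)}$.

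We need a support theorem of the kind proved in [19]. The following moment argument, modelled on that of Strichartz [20] for the Radon transform, suffices. In a two-dimensional plane through the origin, let $\omega=(\cos\theta,\sin\theta)$ and
$$g_k(s,p,\theta)=\int(t^kq)(s+r,\ p\,\omega^\perp+r\omega)\,dr .$$
Differentiation gives, in the sense of distributions,
$$\partial_\theta g_k=p\,\partial_sg_k+\partial_p(g_{k+1}-sg_k).$$
For almost every plane, $g_0=0$ in the open set $\{|s|<R,\ p^2+(R-|s|)^2>R^2\}$. This set is stable under increasing $|p|$, and all the $g_k$ vanish for $|p|>R$. By induction, all the $g_k$ vanish in this set. Hence $q=0$ almost everywhere on the corresponding rays. Those with $s=0$ and $p\ne0$ cover $\{|t|<|x|\}$, so $q=0$ there.

Extend $w=u_1^f-u_2^f$ by zero outside $Q$. Its lateral Cauchy data vanish and $T/2\ge R$, so $P_2w$ is supported in $\{|t|\ge|x|\}$. Lemma 3.1, with $F_2=0$ and $\rho=\eta\to0$, gives $w=0$ in $\{|t|<|x|\}$. In particular $w=\partial_tw=0$ at $t=0$.

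Thus the operators $\mathscr R_{q_1}$ and $\mathscr R_{q_2}$ for the interval $(-T/2,0)$ coincide. Theorem 2 gives $q=0$ in the lower half of $\mathcal D$, and time reversal gives the upper half. ∎

## 6 Proof of Theorem 4

We first work in a half-space, with fresh notation. As in the counterexamples to unique continuation [3], we use infinitely many oscillating layers that accumulate at a plane. Here, however, the error to be removed is an operator.

Each new layer converts an incoming wave into a high frequency wave travelling parallel to the plane, which the observer cannot see. It steers this wave along a broken light ray and then converts it back. In this way a potential imitates a prescribed nonlocal kernel. The errors are removed by an iteration of Nash type.

### 6.1 The half-space problem

Write $z=(X,s)$ with $X=(t,y)\in\mathbb R\times\mathbb R^{n-1}$. The dual variable is $\zeta=(\xi,\rho)$, with $\xi=(\tau,\eta)$. We have $L:=e^{-t}\Box e^t=k^2-\partial_s^2$, where $k$ is the Fourier multiplier
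$$k(\xi)=\big((1+i\tau)^2+|\eta|^2\big)^{1/2},\qquad\operatorname{Re}k\ge1,\qquad\operatorname{Re}k\,\operatorname{Im}k=\tau .$$
Let $G=L^{-1}$ on $L^2(\mathbb R^{1+n})$. In $\{s>\sigma\}$, put
$$E_\sigma f=e^{-k(s-\sigma)}f,\qquad E'_\sigma F=\int_\sigma^\infty e^{-k(s-\sigma)}F\,ds,\qquad G_\sigma=G-E_\sigma(2k)^{-1}E_\sigma' .$$
Then $G_\sigma$ is the Dirichlet inverse of $L$, with kernel
$$G_\sigma(s,s')=(2k)^{-1}\big(e^{-k|s-s'|}-e^{-k(s+s'-2\sigma)}\big).$$
All these operators have $L^2$ norm at most one. On functions with time frequencies $|\tau|\ge\lambda$, the norm of $G_\sigma$ is at most $1/\lambda$.

For $\|q\|_\infty\le1/10$, define
$$U_q=(1+G_\sigma q)^{-1}E_\sigma,\qquad U'_q=E'_\sigma(1+qG_\sigma)^{-1},\qquad M_\sigma[q]=E'_\sigma qU_q .$$
Thus $U_qf$ solves $(L+q)u=0$ in $\{s>\sigma\}$ with Dirichlet data $f$, and $k+M_\sigma[q]$ is the Dirichlet-to-Neumann map. We have $\|M_\sigma[q]\|\le\|q\|_\infty$.

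Define $U_q(s)f=(U_qf)(\cdot,s)$, and define $U_q'(s)$ by $U'_qF=\int U'_q(s)F(\cdot,s)\,ds$. These operators on $L^2(\mathbb R^n)$ have norm at most $2$ and are Lipschitz in $q\in L^\infty$. The resolvent identity gives
$$M_\sigma[q]-M_\sigma[\tilde q]=U'_{\tilde q}\,(q-\tilde q)\,U_q.\tag{6.1}$$
If $q=\tilde q$ for $\sigma<s<h$, uniqueness for the Dirichlet problem in $\{s>h\}$ turns this into
$$M_\sigma[q]-M_\sigma[\tilde q]=U'_{\tilde q}(h)\,\big(M_h[q]-M_h[\tilde q]\big)\,U_q(h).\tag{6.2}$$

Suppose that $q=0$ for $s<h$, and put $A=G_\sigma(h,h)$. In $\{s>h\}$ we have $G_\sigma=G_h+E_hAE_h'$. Therefore
$$K:=E_h'\,q(1+G_\sigma q)^{-1}E_h=M_h(1+AM_h)^{-1}=(1+M_hA)^{-1}M_h .$$
Let $\mathcal G=(1+G_\sigma q)^{-1}G_\sigma$. For $s,s'\in[\sigma,h]$ it follows that
$$\begin{aligned}\mathcal G(s,s')&=G_\sigma(s,s')-G_\sigma(s,h)KG_\sigma(h,s'),&\quad M_\sigma&=e^{-k(h-\sigma)}Ke^{-k(h-\sigma)},\\ U_q(s)&=e^{-k(s-\sigma)}-G_\sigma(s,h)Ke^{-k(h-\sigma)},&U'_q(s)&=e^{-k(s-\sigma)}-e^{-k(h-\sigma)}KG_\sigma(h,s).\end{aligned}\tag{6.3}$$

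Write $X'\ll X$ if $t-t'>|y-y'|$. The set $\{Y:X'\ll Y\ll X\}$ is a *diamond*, of height $t-t'$ and proper length $((t-t')^2-|y-y'|^2)^{1/2}$. By finite speed of propagation, all the above operators are *causal*: their kernels are supported in the closure of $\{X'\ll X\}$. For an intersection $\mathcal V$ of two diamonds, set $\|S\|_{\mathcal V}=\|1_{\mathcal V}S1_{\mathcal V}\|$. This seminorm is submultiplicative on causal operators.

**Proposition 6.1.** *Let $0\le\chi_*\le1$ be a Gevrey function of order $2$ with compact support in $\{s>0\}$. There are real $q_1,q_2\in C_0^\infty(\mathbb R^{1+n})$, supported in $\{s\ge0\}$ and arbitrarily small in any given $C^m$ norm, such that $q_1-q_2$ is a positive multiple of $\chi_*$ on $\operatorname{supp}\chi_*$ and*
$$\|M_0[q_1]-M_0[q_2]\|_{\{|t|+|y|<1\}}=0 .$$

The construction proceeds in stages, indexed by large integers $j$. At stage $j$ we use
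$$\ell=j^{-2},\quad\beta=\ell^6,\quad\delta=j^{-40n},\quad\gamma=j^{200n},\quad\varepsilon=\varepsilon_j=e^{-j^{50n}},\quad N=e^{j^{50n-1/2}},$$
and the diamond $\mathcal O_j=\{|t|+|y|<1+1/j\}$. A quantity is *negligible* if it is $O(\exp(-cj^{80n}))$ for a fixed $c>0$. It remains negligible after multiplication by a fixed power of $1/\varepsilon$.

A *cutoff* is a function $0\le\chi\le1$, supported in a fixed bounded set, with $|\nabla^m\chi|\le C(C/\delta)^m(m!)^2$ for all $m$. Its Fourier transform is $O(\exp(-c|\delta\zeta|^{1/2}))$, and so has negligible $L^1$ norm on $\{|\zeta|>\gamma\}$.

### 6.2 High frequencies are not reflected

For $B\ge\gamma$, call $q=\sum q_\nu$ *$B$-admissible* if the following hold.

- The supports of the $q_\nu$ are at mutual distance at least $\delta$.
- Each $q_\nu=\chi_\nu\sum_lc_{\nu l}e^{i\zeta_{\nu l}\cdot z}$, where $\chi_\nu$ is a cutoff, and the coefficient sum $\sum_{\nu,l}|c_{\nu l}|$ is at most $1/10$.
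- For each $\nu$, all the $\zeta_{\nu l}$ lie within $B$ of a line $\mathbb R(\xi_\nu,0)$, where $\xi_\nu=(0,\eta_\nu)$, or $\xi_\nu=(1,\omega_\nu)$ with $|\omega_\nu|=1$.

Admissibility persists when $j$ or $B$ increases. There are at most $C\delta^{-n-1}$ pieces. Up to a negligible error in $L^\infty$, each has its spectrum within $2B$ of its line. Let $\Pi_B$ be the spectral projection on $\{|\xi|\le B\}$.

**Lemma 6.2.** *If $|h|\le1$ and $q$ is $B$-admissible and supported in $\{s\ge h+3\delta\}$, then $M_h[q](1-\Pi_{B\gamma^8})$ and $(1-\Pi_{B\gamma^8})M_h[q]$ have negligible norms.*

**Proof.** The second assertion follows from the first by transposition and time reversal. Let $\|f\|=1$ and $\Pi_{B\gamma^8}f=0$. Choose a cutoff $\chi(s)$, supported in $\{s>h\}$, which equals one on the support of $q$. Let $\mathcal C=\{\tau^2=|\eta|^2+\rho^2\}$.

*Incoming and outgoing spectra.* Repeated integration by parts gives
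$$\Big|\int\chi\,e^{-k(s-h)-i\rho s}ds\Big|\le C\exp\big(-c|\delta(k+i\rho)|^{1/2}\big).$$
Put $Z^\pm=\{|k\mp i\rho|\le\gamma\}$. Up to negligible errors, $\chi E_hf$ has its spectrum in $Z^-$, and $E'_h(\chi F)$ depends only on $\widehat F|_{Z^+}$.

On $Z^\pm$ we have $|k^2+\rho^2|\le\gamma(\gamma+2|\rho|)$, so these sets lie within $C\gamma$ of $\mathcal C$. Since $\operatorname{Re}k\le\gamma$ there, we also have
$$\pm\rho\operatorname{sgn}\tau\ge|\tau|/\gamma-\gamma\quad\text{on }Z^\pm .\tag{6.4}$$
For $0\le m\le\gamma+1$, define
$$S_m=\Big\{\zeta\in\mathcal C:\ -\rho\operatorname{sgn}\tau\ge\frac{|\tau|}{2\gamma}+B\gamma^6-mB\gamma^4\Big\}.$$
Let $S_{m,\nu}$ be the $C_0(m+1)B$-neighbourhood of $S_m+\mathbb R(\xi_\nu,0)$, where $C_0$ is a large constant. By (6.4), $Z^-\cap\{|\xi|\ge B\gamma^8\}$ lies within $C\gamma$ of $S_0$.

*A geometric fact.* Every $\zeta'\in\mathcal C$ within $CB$ of $S_{m,\nu}$ belongs to $S_{m+1}$. To see this, write $\zeta'=\zeta+l(\xi_\nu,0)+e$, with $\zeta\in S_m$ and $|e|\le CB\gamma$. If $\xi_\nu=(0,\eta_\nu)$, then $\tau$ and $\rho$ change by at most $|e|$, and the claim follows.

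If $\xi_\nu=(1,\omega_\nu)$, evaluate the Minkowski form on $\zeta'-e$. This gives
$$|l|\,|\tau-\omega_\nu\cdot\eta|\le C|e|\,(|\tau|+|l|+|e|),\qquad\text{while}\qquad|\tau-\omega_\nu\cdot\eta|\ge\frac{\rho^2}{2|\tau|}\ge\frac{|\tau|}{8\gamma^2}.$$
As $|\tau|\ge B\gamma^6/2$, we find $|l|\le CB\gamma^3$, and the claim follows again. Together with (6.4), it also shows that $S_{m,\nu}\cap Z^+=\emptyset$.

*Multiple scattering.* Let $G^\sharp$ be obtained by multiplying the convolution kernel of $G$ by a Gevrey function $\vartheta(t)$, equal to $0$ for $t\le\delta/4$ and to $1$ for $t\ge\delta/2$. Then $q_\nu Gq_{\nu'}=q_\nu G^\sharp q_{\nu'}$ for $\nu\ne\nu'$. The symbol of $G^\sharp$ is
$$\int_0^\infty\vartheta(t)\,e^{-(1+i\tau)t}\,\frac{\sin(t|(\eta,\rho)|)}{|(\eta,\rho)|}\,dt .$$
It is bounded by one. By integration by parts, it is negligible where $|\rho|\ge1$ and $\operatorname{dist}(\zeta,\mathcal C)\ge\gamma$.

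The functions $F_\nu=q_\nu U_qf$, with sum $F$, satisfy
$$F_\nu=q_\nu\chi E_hf-q_\nu GF_\nu-\sum_{\nu'\ne\nu}q_\nu G^\sharp F_{\nu'}+q_\nu E_h(2k)^{-1}E_h'(\chi F).$$
Split each $F_\nu$ on the right into the part with spectrum in $S_{m,\nu}$ and a remainder. Let $e_m$ be the sum of the norms of these remainders.

Apart from the remainders and negligible errors, the first three terms have spectrum in $S_{m+1,\nu}$; for the third term this is the geometric fact. The fourth term is negligible, apart from the remainders, because $Z^+$ misses every $S_{m,\nu'}$. Since $\sum\|q_\nu\|_\infty\le1/10$, we get
$$e_{m+1}\le\tfrac12e_m+\text{negligible}.$$
So $e_\gamma$ is negligible, and hence so is $M_h[q]f=E_h'(\chi F)$. ∎

### 6.3 One correction

For a pair of potentials, write $D_\sigma=M_\sigma[q_1]-M_\sigma[q_2]$.

**Lemma 6.3.** *Let $j$ be large, $0<h<1$ and $\gamma\le B\le\exp(j^{33n})$. Let $q_1,q_2$ be real, $B$-admissible with coefficient sums at most $1/20$, and supported in $\{s\ge h+3\delta\}$. Assume that*
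$$\|D_\sigma\|_{\mathcal O_j}\le\varepsilon N^{1/10}\qquad(-1\le\sigma\le h).$$
*Let $p'\ll p$ lie within $4\beta$ of $\mathcal O_{j+1}$ and span a diamond of proper length at least $\ell/2$. Let $\phi',\phi$ be cutoffs equal to one within $4\beta$, and supported within $5\beta$, of $p',p$ respectively.*

*Then there are real $a,b$ supported in $\{h-6\delta\le s\le h-\delta\}$, with coefficient sums at most $\varepsilon^{1/(5n)}$ and frequencies at most $N^2$, such that $q_1+a+b$ and $q_2+a$ are $B\gamma^9$-admissible. Their difference operator $\tilde D_\sigma$ satisfies*
$$\|\tilde D_\sigma\|_{\mathcal V}\le4\sup_{-1\le s\le h}\|D_s-\phi D_s\phi'\|_{\mathcal V}+\varepsilon N^{-1/2}\tag{6.5}$$
*for $-1\le\sigma\le h-10\delta$ and every intersection of two diamonds $\mathcal V\subset\mathcal O_j$.*

**Proof.** Put $B_1=B\gamma^8$, $B_2=B_1\gamma$ and $B_3=B_2\gamma^8$. All three are $N^{o(1)}$.

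*Step 1: the kernel to be imitated.* Let $\chi_0(s)\ge0$ have integral one and support in $[h-4\delta,h-3\delta]$, with $c\delta\chi_0$ a cutoff. Set $V_s=\chi_0(s)\,\phi D_s\phi'$.

By Lemma 6.2, replacing $M_h[q_i]$ by $\Pi_{B_1}M_h[q_i]\Pi_{B_1}$ in (6.3) causes a negligible error. Let $D_s^\flat$ be the resulting approximation of $D_s$. Only frequencies with $|k|\le2B_1$ occur in it. By (6.3), its kernel $D_s^\flat(X,X')$ therefore extends holomorphically in $(X,X',s)$ to distance $c/B_1$, with bound $CB_1^n$. Hence the real function
$$W=e^{t-t'}\chi_0(s)\,\phi(X)\,D_s^\flat(X,X')\,\phi'(X')$$
satisfies $|\nabla^mW|\le CB_1^{n+1}(CB_1)^m(m!)^2$.

Expand $W$ in a Fourier series on a fixed large cube, and discard the frequencies larger than $B_2$. Up to a uniformly negligible error,
$$W=2\operatorname{Re}\sum_{l=1}^{l_0}c_l\,e^{i(\xi_l\cdot X+\xi'_l\cdot X'+\rho_ls)},\qquad l_0=N^{o(1)},\qquad|c_l|\le C\varepsilon N^{1/10}.\tag{6.6}$$
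The last bound holds because, up to a negligible error, $c_l$ is an average of matrix elements of $D_s$ between bounded functions supported in $\mathcal O_j$.

*Step 2: a broken light ray.* Let $\omega_1^0,\dots,\omega_n^0$ be the vertices of a regular simplex in $\mathbb S^{n-2}$. Let $\ell_0\ge\ell/2$ be the proper length of $p-p'$. The boost taking $(\ell_0,0)$ to $p-p'$ has norm at most $C/\ell$, and so does its inverse. Applying it to the vectors $\frac{\ell_0}n(1,\omega_i^0)$, we obtain
$$p-p'=\sum_{i=1}^nr_i\theta_i,\qquad\theta_i=(1,\omega_i),\quad|\omega_i|=1,\quad c\ell^2\le r_i\le C .$$
The matrix $\Theta=(\theta_1,\dots,\theta_n)$ satisfies $\|\Theta^{-1}\|\le C\ell^{-2}$.

Let $p_i=p'+r_1\theta_1+\dots+r_i\theta_i$. Choose cutoffs $\psi_0,\psi_n$ equal to one on the supports of $\phi',\phi$ and supported within $6\beta$ of $p',p$. For $0<i<n$, choose $\psi_i$ equal to one within $\ell^3$, and supported within $2\ell^3$, of $p_i$. These supports are ordered in time and separated by $c\ell^2$.

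If $X'\in\operatorname{supp}\psi_0$ and $X\in\operatorname{supp}\psi_n$, then $X-X'=\sum r_i'\theta_i$ with $|r_i'-r_i|\le C\ell^4$. So all $r_i'>0$, and $\psi_i=1$ at the $i$-th corner of this broken ray for $0<i<n$.

*Step 3: the potentials.* Put $\varphi_i=t-\omega_i\cdot y$ for $1\le i\le n$, and $\varphi_0=\varphi_{n+1}=0$. Let $\lambda_l=lN$ and $\alpha=\varepsilon^{1/(4n)}$. Let $\chi(s)$ be a cutoff supported in $[h-6\delta,h-\delta]$ and equal to one on $\operatorname{supp}\chi_0$. Define $a=a_0+\dots+a_{n-1}$ and $b$ by
$$\begin{aligned}a_0&=2\alpha\chi\psi_0\operatorname{Re}\sum_le^{i\lambda_l\varphi_1+i\xi_l'\cdot X},\\ a_i&=2\alpha\chi\psi_i\operatorname{Re}\sum_le^{i\lambda_l(\varphi_{i+1}-\varphi_i)}\qquad(0<i<n),\\ b&=-2\alpha^{-n}|\det\Theta|\,\chi\psi_n\operatorname{Re}\sum_l(-2\mathrm i\lambda_l)^nc_l\,e^{-i\lambda_l\varphi_n+i\xi_l\cdot X+i\rho_ls}.\end{aligned}$$
The coefficient sums of $a$ and $b$ are at most $\alpha N^{o(1)}$ and $\varepsilon\alpha^{-n}N^{n+1}$. The covectors $d\varphi_1$ and $d\varphi_n$ are null, and the intermediate differences are purely spatial. This proves the assertions on size and admissibility.

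*Step 4: the effect of $b$.* Put
$$Z=M_\sigma[q_1+a+b]-M_\sigma[q_1+a],\qquad Z_0=\int U'_{q_1}(s)\,V_s\,U_{q_1}(s)\,ds .$$
We claim that
$$\|Z+Z_0\|\le\varepsilon N^{-2/3}.\tag{6.7}$$
Both operators become negligible when composed, on either side, with $1-\Pi_{B_3}$. For $Z$ this is Lemma 6.2. For $Z_0$ it follows from (6.3) and the band limitation of $K$ and $D_s^\flat$. It therefore suffices to test (6.7) on unit vectors with spectra in $\{|\xi|\le B_3\}$.

Let $\mathcal G$ be the Green operator for $q_1$. Causality gives $a\mathcal Gb=0$. By (6.1) and the Neumann series,
$$Z=\sum_{m=0}^nU'_{q_1}\,b\,(-\mathcal Ga)^m\,U_{q_1}+O\big(\|b\|_\infty^2+\|b\|_\infty\|a\|_\infty^{n+1}\big).$$
The remainder is at most $\varepsilon\alpha N^C$, which is much smaller than $\varepsilon/N$.

Expand $a$ and $b$ into exponentials. By causality, the factors $a_i$ must act in nondecreasing order of $i$. At a negligible cost, replace the $\psi_i$ by band-limited functions, and $M_h[q_1]$ by its band-limited version from Step 1.

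Each intermediate function then has its $\xi$-spectrum within $CB_3$ of a point of the lattice $N\sum_i\mathbb Z\,d\varphi_i$. Nonzero lattice points have length at least $c\ell^2N$. By (6.3), $\mathcal G$ preserves this localization, and it acts as $G_\sigma$ at nonzero lattice points.

Only terms whose total lattice frequency vanishes can contribute. Let $\mu_i$ be the signed sum of the indices $l$ taken from $a_i$, with $a_n=b$. The condition is
$$\sum_{i=0}^n\mu_i(\varphi_{i+1}-\varphi_i)=0,\qquad\text{that is,}\qquad\mu_0=\dots=\mu_n .$$
Now $\mu_n=\pm l\ne0$, so every $a_i$ occurs. Hence $m=n$, and each $a_i$ occurs exactly once, with the same $l$ and the same sign.

To evaluate these terms, let $I_iF(X,s)=\int_0^\infty e^{-r}F(X-r\theta_i,s)\,dr$. Then
$$L\big(e^{\mathrm i\lambda\varphi_i}I_iF\big)=e^{\mathrm i\lambda\varphi_i}\big(2\mathrm i\lambda F+LI_iF\big).$$
Our amplitudes $F$ are supported in $\operatorname{supp}\chi$, have $\xi$-frequencies $O(B_3)$, and have $H^2$ norm $N^{o(1)}$ by (6.3). For $\lambda=\pm\lambda_l$ we therefore obtain, in $L^2$,
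$$G_\sigma(e^{\mathrm i\lambda\varphi_i}F)=(2\mathrm i\lambda)^{-1}e^{\mathrm i\lambda\varphi_i}I_iF+O(\lambda^{-2}N^{o(1)}).$$
The error keeps time frequency close to $\lambda$ through the later factors $a_i$. So each later $G_\sigma$ also gains $C/|\lambda|$ on it.

In the leading terms, restore the $\psi_i$, and change variables from $(r_1',\dots,r_n')$ to $X'=X-\sum r_i'\theta_i$. By Step 2 and the normalization of $b$, the sum of the leading terms acts at depth $s$ with kernel
$$-\chi^{n+1}\psi_n(X)\psi_0(X')\,e^{-(t-t')}\;2\operatorname{Re}\sum_lc_l\,e^{i(\xi_l\cdot X+\xi_l'\cdot X'+\rho_ls)} .$$
By (6.6), this operator is $-V_s$ up to a negligible error. The other errors add up to at most $N^{-1+o(1)}\sum|c_l|$. This proves (6.7).

*Step 5: conclusion.* In this step, errors are measured in $\|\cdot\|_{\mathcal O_j}$. By (6.2),
$$\tilde D_\sigma-Z=U'_{q_2+a}(h)\,D_h\,U_{q_1+a}(h)=D_\sigma+O(\varepsilon\alpha N),$$
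and
$$D_\sigma=\int\chi_0(s)\,U'_{q_2}(s)\,D_s\,U_{q_1}(s)\,ds .$$
Moreover,
$$K[q_1]-K[q_2]=(1+M_h[q_2]A)^{-1}D_h(1+AM_h[q_1])^{-1}.$$
By (6.3), we may thus replace $U'_{q_1}$ by $U'_{q_2}$ in $Z_0$, at a cost $O(\varepsilon^2N)$. With (6.7) we obtain
$$\tilde D_\sigma=\int\chi_0(s)\,U'_{q_2}(s)\,(D_s-\phi D_s\phi')\,U_{q_1}(s)\,ds+O(\varepsilon N^{-2/3}).$$
Submultiplicativity gives (6.5). ∎

### 6.4 The iteration

We now prove Proposition 6.1. Let $h_j=2\sum_{i\ge j}i^{-2}$. At the beginning of stage $j$ we shall have real admissible potentials, supported in $\{s\ge h_j\}$, such that
$$\|D_\sigma\|_{\mathcal O_j}\le\varepsilon_j\qquad(-1\le\sigma\le h_j).\tag{6.8}$$
For a sufficiently large $j_0$, start with $q_1=\varepsilon_{j_0}\chi_*$, $q_2=0$ and $B=\gamma$.

At stage $j$, begin with $h=h_j-\ell$, and fix a $\beta$-net of $O(\beta^{-n})$ points in a neighbourhood of $\mathcal O_{j+1}$. A *round* consists of applying Lemma 6.3 successively to all pairs $p',p$ in the net that it allows, lowering $h$ by $10\delta$ each time. Perform $\lceil4/\beta\rceil$ rounds. There are at most $J=j^{31n}$ steps, so $h$ stays above $h_{j+1}$.

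The hypotheses of the lemma persist. The quantity $\log B$ increases by at most $9J\log\gamma$ during the stage, so it stays below $j^{33n}$. The added coefficient sums have arbitrarily small total if $j_0$ is large. Finally, (6.5) implies
$$\sup_\sigma\|\tilde D_\sigma\|_{\mathcal V}\le8\sup_\sigma\|D_\sigma\|_{\mathcal V}+\varepsilon N^{-1/2},\tag{6.9}$$
where the suprema are over the current ranges $[-1,h]$. Since $9^J=N^{o(1)}$, the required bound on $\mathcal O_j$ holds throughout.

Call a diamond $\diamond$ *corrected* after $m$ steps if
$$\sup_\sigma\|D_\sigma\|_{\diamond\cap\mathcal O_{j+1}}\le C_1^m\,\varepsilon N^{-1/2},$$
where $C_1$ is a large constant depending on $n$. By (6.9), a corrected diamond stays corrected.

Diamonds of proper length at most $\ell$ are corrected from the start. Indeed, by (6.3), the initial $D_\sigma$ contains the factor $e^{-k\ell}$, whose kernel is supported in $\{t\ge(|y|^2+\ell^2)^{1/2}\}$. So $D_\sigma$ vanishes on such diamonds.

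We show by induction that after round $i$ all diamonds of height at most $i\beta$ are corrected. Let $\diamond$ have tips $Y'\ll Y$, height at most $(i+1)\beta$ and proper length greater than $\ell$. Put $\mathcal V=\diamond\cap\mathcal O_{j+1}$ and
$$\diamond^-=\diamond\cap\{t<t(Y)-2\beta\},\qquad\diamond^+=\diamond\cap\{t>t(Y')+2\beta\}.$$
The set $\diamond^-$ is covered by a bounded number of diamonds with lower tip $Y'$ and height at most $i\beta$. The analogous statement holds for $\diamond^+$, with upper tip $Y$. By causality and the induction hypothesis, at every step $m$ after round $i$,
$$\|1_{\diamond^-}D_\sigma\|_{\mathcal V}+\|D_\sigma1_{\diamond^+}\|_{\mathcal V}\le C\,C_1^m\,\varepsilon N^{-1/2}.\tag{6.10}$$

If one of the tips is farther than $3\beta$ from $\mathcal O_{j+1}$, then $\mathcal V\subset\diamond^-$ or $\mathcal V\subset\diamond^+$. In that case (6.9) and (6.10) show that $\diamond$ is corrected after the next step.

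Otherwise, round $i+1$ treats a pair $p',p$ within $\beta$ of $Y',Y$. For this pair, $\phi=1$ on $\diamond\setminus\diamond^-$ and $\phi'=1$ on $\diamond\setminus\diamond^+$. Write
$$D-\phi D\phi'=(1-\phi)D+\phi D(1-\phi').$$
Then (6.5) and (6.10) show that $\diamond$ is corrected after this step. This completes the induction.

At the end of the stage, $\mathcal O_{j+1}$ itself is corrected. Since $C_1^J\varepsilon_jN^{-1/2}\le\varepsilon_{j+1}$, we have (6.8) for $j+1$.

The functions added at stage $j$ have total $C^m$ norm at most $C_mJ\varepsilon^{1/(5n)}N^{2m}$. As $\log N=o(\log(1/\varepsilon))$, this is summable in $j$ for every $m$, and the sum tends to zero as $j_0\to\infty$. The potentials therefore converge in $C^\infty$. They are never modified on $\operatorname{supp}\chi_*$. Letting $j\to\infty$ in (6.8) with $\sigma=0$ proves Proposition 6.1. ∎

### 6.5 Return to the bounded domain

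After a rigid motion and a dilation, we may assume that
$$Q=(-T/2,T/2)\times\Omega,\qquad B(0,r_\Omega)\subset\Omega,\qquad r_\Omega e_n\in\Gamma,\qquad r_\Omega-T/2=1 .$$
For any potentials, $u_1^f$ is then supported in $\{|x|\ge1-t\}$, and $\tilde u_2^g$ in $\{|x|\ge1+t\}$.

Let $\Phi=|x|^2-t^2$. The inversion $I(z)=z/\Phi(z)$ is an involution of $\{\Phi>0\}$ which fixes $z_0=(0,e_n)\in Q$. The Kelvin transform
$$\hat u=\Phi^{(1-n)/2}\,u\circ I,\qquad\hat q=\Phi^{-2}\,q\circ I$$
preserves both the equation $(\Box+q)u=0$ and the integral $\int quv$. The transforms $\hat u$ of $u_1^f$ and $\hat v$ of $\tilde u_2^g$ are supported, respectively, in the cones
$$\mathcal F=\{|x|\le1+t\},\qquad\mathcal P=\{|x|\le1-t\}.$$

Let $O$ be a small ball about $z_0$, and write $y=(x_1,\dots,x_{n-1})$ and $s=x_n-1+c$. Choose $c>0$ so small that the compact set $\mathcal L=\mathcal F\cap\mathcal P\cap\{s\ge0\}$ lies in $O$. Apply Proposition 6.1 with $\chi_*$ positive at $z_*=(0,(1-c/2)e_n)$, and call the resulting potentials $\hat q_1,\hat q_2$. Cut them off outside a slightly larger ball, leaving them unchanged in $O$, and transform back.

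This gives real $q_1,q_2\in C_0^\infty(Q)$, as small as we wish in a given $C^m$ norm. They differ at $I(z_*)=(0,e_n/(1-c/2))$. This point lies in $\mathcal D$, because its spatial distance to $r_\Omega e_n$ is less than $T/2$.

Let $f,g\in C_0^\infty(\Sigma)$. By (2.1),
$$\int_\Sigma g\,(\Lambda_{q_1}-\Lambda_{q_2})f=\int_{\mathcal L}(\hat q_1-\hat q_2)\,\hat u\,\hat v .$$
Take $\chi\in C_0^\infty(O)$ equal to one near $\mathcal L$. Let $f_0$ and $g_0$ be the traces of $e^{-t}\chi\hat u$ and $e^t\chi\hat v$ on $\{s=0\}$. They are supported in $\{|t|+|y|<1\}$.

In $\{s\ge0\}$, the source $[\Box,\chi]\hat u$ is supported outside the past cone $\mathcal P$, so it has no influence in $\mathcal P$. Therefore $e^{-t}\chi\hat u=U_{\hat q_1}f_0$ in $\mathcal P\cap\{s>0\}$, and $U_{\hat q_1}f_0$ is supported in $\mathcal F$. In the same way, $e^t\chi\hat v=(U'_{\hat q_2})^{\mathsf T}g_0$ in $\mathcal F\cap\{s>0\}$, and the latter function is supported in $\mathcal P$.

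By (6.1) and Proposition 6.1, the last integral equals
$$\int g_0\,\big(M_0[\hat q_1]-M_0[\hat q_2]\big)f_0\,dX=0 .$$
By density and the continuity of $\Lambda_{q_1}-\Lambda_{q_2}$ on $L^2(\Sigma)$, we conclude that $\Lambda_{q_1}=\Lambda_{q_2}$. This proves Theorem 4. Corollary 1.2 follows from Theorems 3 and 4, since $r_\Omega=R_\Omega$ for a ball. ∎
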